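\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Tang}{\mathrm{Tang}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title[Iterated blowups of geodesics]{A short proof that iterated blowups\\ of geodesics are lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Hakavuori and Le Donne that $s$ successive blowups turn any geodesic of a sub-Riemannian manifold of step $s$ into a line. After the standard reduction to Carnot groups, the argument consists of the triangle inequality and two first-order expansions. It shows that one blowup halves the step, for any sub-Finsler metric, so that $\lfloor\log_2 s\rfloor+1$ blowups already suffice. The same triangle inequality recovers their theorem on the large-scale behavior of rough geodesics.
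\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geodesic, by which we mean a distance-preserving map from an open interval, need not be smooth in a sub-Riemannian manifold \cite{CJM,CLN}. An example of Wang and Zelenko with discontinuous velocity is reported in \cite{LL}, where the reader will also find a recent account of the regularity problem.

One of the few facts that hold for all geodesics concerns their tangents, or blowups. Hakavuori and Le Donne \cite{HL23} proved that in step $s$ only lines survive $s$ successive blowups. Our purpose is to prove this by a simpler argument, which also needs far fewer blowups:

\begin{theorem}\label{thm:main}
Let $M$ be a sub-Riemannian manifold of step $s$ and let $\ell$ be an integer with $2^\ell>s$. Then all $\ell$ times iterated tangents of geodesics of $M$ are lines. In particular, this holds for $\ell=s$.
\end{theorem}

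The case $\ell=s$ is \cite[Theorem~1.1]{HL23}. It contains the non-minimality of corners \cite{HL16} and the existence of a line among the tangents \cite{MPVa}, neither of which is used here. The logarithmic bound appears to be new. In step at most five more is known, as geodesics are then of class $C^{1,1/8}$ \cite{LL}.

The work takes place in Carnot groups, so we define tangents there and postpone the definition for manifolds to Section~\ref{sec:manifolds}. Let $G$ be a Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, and set $V_k=0$ for $k>s$. The dilation $\delta_h$ multiplies $V_k$ by $h^k$, and we use the same symbol for the corresponding automorphism of $G$. A norm on $V_1$ defines a Carnot--Carath\'eodory distance $d$ and makes $G$ a \emph{sub-Finsler Carnot group}. The \emph{horizontal projection} $\pi:G\to V_1$ sends $\exp(X)$ to the component of $X$ in $V_1$. A \emph{line} is a curve $t\mapsto p\exp(tX)$ with $p\in G$ and $X\in V_1$.

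Given a $1$-Lipschitz curve $\gamma:I\to G$ and $\bar t\in I$, put
\[
\gamma_h(t):=\delta_{1/h}\big(\gamma(\bar t)^{-1}\gamma(\bar t+ht)\big).
\]
The set $\Tang(\gamma,\bar t)$ of \emph{tangents} consists of the locally uniform limits $\R\to G$ of $\gamma_h$ along sequences $h_j\to0^+$. The sets of \emph{iterated tangents} are
\[
\Tang^0(\gamma,\bar t):=\{\gamma\},\qquad
\Tang^{\ell}(\gamma,\bar t):=\bigcup_{\sigma\in\Tang(\gamma,\bar t)}\Tang^{\ell-1}(\sigma,0).
\]

\subsection{Statement of the results}

From now on $G$ is a sub-Finsler Carnot group of step $s$. Our central result is that a tangent of a geodesic remains a geodesic when the upper half of the layers is discarded.

\begin{theorem}[A blowup halves the step]\label{thm:halving}
Let $\sigma$ be a tangent of a geodesic of $G$, and let $m\geq1$ be an integer with $s\leq 2m+1$. Let $H$ be the Carnot subgroup whose first layer is $W:=\Span\pi(\sigma(\R))$, and let $N$ be the subgroup formed by the layers of $H$ of degree greater than $m$. Then $\sigma$ lies in $H$ and projects to a geodesic of $H/N$.
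\end{theorem}

Here $H/N$ carries the distance defined by the restriction of the norm to $W$. Iteration gives the following statement, whose case $\ell=s-1$ is \cite[Corollary~1.4]{HL23}.

\begin{corollary}\label{cor:iteration}
Let $\gamma:I\to G$ be a geodesic and let $\eta\in\Tang^\ell(\gamma,\bar t)$, where $2^{\ell+1}>s$. Then $\pi\circ\eta$ is a geodesic of $V_1$. If the norm is strictly convex, then $\eta$ is a line.
\end{corollary}

Several ideas of the proof are inherited. Producing a displacement in $V_{k+1}$ by inserting elements of $V_k$ along the curve, and inducting on the step, come from \cite{LM,HL16,MPVa}. Expressing such insertions as a triangle inequality comes from \cite{HL23}. There the endpoint of a shortened curve is restored by solving a linear system of brackets, whose solutions are bounded through the size of a configuration of points. The closest earlier argument, and the shortest we know, is in Le Donne's book \cite[Theorem~10.5.6]{LD}. It passes to the smallest Carnot subgroup containing $\gamma$, finds a basis of its whole Lie algebra of the form $\Ad_{\gamma(t_i)}Y_i$ with each $Y_i$ below the last layer, and derives a sublinear distance estimate. Both proofs remove one layer per blowup. The spaces $S_k$ that we use are a variant of the transported layers of \cite{LL}, where the endpoint is restored by the implicit function theorem.

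Two things are done differently here. First, we never restore the endpoint. We decompose one fixed vector before choosing the scale, correct to first order, and let the quadratic error vanish in the blowup. Hence no equation has to be solved with uniform bounds, and continuity of $d$ replaces the Ball-Box estimate. Second, we do not need the vectors $\Ad_{\gamma(t)}Y$ to span the Lie algebra, nor any points of $\gamma$ to be in general position. The required brackets are limits of difference quotients of these vectors, so they lie in their span because linear subspaces are closed. Neither step is tied to the last layer, which is why half of the layers can be removed at once.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls standard facts and proves the triangle inequality. Section~\ref{sec:up} proves Theorem~\ref{thm:halving}, Corollary~\ref{cor:iteration} and Theorem~\ref{thm:main}. Section~\ref{sec:down} is not needed for these results. It shows that the quantitative and the large-scale theorems of \cite{HL23} also follow from the triangle inequality.

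\section{Preliminaries: quotients and a triangle inequality}\label{sec:prelim}

\subsection{Subgroups and quotients}\label{sec:quotients}

The facts in this subsection are elementary, see for instance \cite{LD}. The distance $d$ is left-invariant and proper, induces the topology of $G$, and satisfies $d(\delta_hp,\delta_hq)=h\,d(p,q)$. A Lipschitz curve $\sigma$ is horizontal, with control $(\pi\circ\sigma)'$. It is therefore determined by $\sigma(0)$ and $\pi\circ\sigma$.

For a subspace $W\subset V_1$, set $W_1:=W$ and $W_{k+1}:=[W,W_k]\subset V_{k+1}$. The groups in Theorem~\ref{thm:halving} are
\[
H=\exp\Big(\bigoplus_{k\geq1}W_k\Big)\qquad\text{and}\qquad N=\exp\Big(\bigoplus_{k>m}W_k\Big).
\]
The subgroup $N$ is normal in $H$, and $H/N$ is a Carnot group of step at most $m$ with first layer $W$. A horizontal curve in $H/N$ lifts to a curve in $H\subset G$ with the same control. Hence
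\begin{equation}\label{eq:quotient}
d_{H/N}(Np,Nq)\geq\inf_{z\in N}d(p,zq)\qquad\text{for all }p,q\in H,
\end{equation}
with equality if $H=G$.

\subsection{A triangle inequality for translates of a geodesic}

One can pass from a curve $\gamma$ to its image under an isometry $g$ at any time $t$, at the price $d(\gamma(t),g\gamma(t))$. The next lemma records the effect of doing so several times.

\begin{lemma}\label{lemma:triangle}
Let $\gamma$ be a geodesic in a metric space, defined on $I$, and let $g_1,\dots,g_n$ be isometries of the space. Let $a<b$ be in $I$, let $t_1,\dots,t_n\in I\setminus(a,b)$, and set $c_i:=d(\gamma(t_i),g_i\gamma(t_i))$. Then the product $g$ of $g_1,\dots,g_n$, taken in a suitable order, satisfies
\[
d(\gamma(a),g\gamma(b))\geq b-a-\sum_{i=1}^nc_i.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the claim holds because $\gamma$ is a geodesic. For $n\geq1$, relabel so that $t_n$ is closest to $[a,b]$ among the $t_i$.

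If $t_n\geq b$, no $t_i$ lies in $(a,t_n)$. Let $g'$ be the product of $g_1,\dots,g_{n-1}$ given by induction for this interval, and let $g:=g'g_n$. Passing through $g\gamma(b)$ and $g\gamma(t_n)$, we get
\[
t_n-a-\sum_{i<n}c_i\leq d(\gamma(a),g'\gamma(t_n))\leq d(\gamma(a),g\gamma(b))+(t_n-b)+c_n.
\]
If $t_n\leq a$, take $g'$ from the interval $(t_n,b)$ and let $g:=g_ng'$. Passing through $\gamma(t_n)$ and $\gamma(a)$, we get
\begin{align*}
b-t_n-\sum_{i<n}c_i\leq d(\gamma(t_n),g'\gamma(b))&=d(g_n\gamma(t_n),g\gamma(b))\\
&\leq c_n+(a-t_n)+d(\gamma(a),g\gamma(b)).\qedhere
\end{align*}
\end{proof}

\section{Blowups of geodesics}\label{sec:up}

\subsection{Carnot groups}

Let $\gamma:I\to G$ be a geodesic and let $\sigma=\lim_j\gamma_{h_j}$ be a tangent at $\bar t$. After translations we have $\bar t=0$ and $\gamma(0)=1_G$. For $k\geq1$ consider the subspace
\[
S_k:=\Span\{\Ad_{\gamma(t)}Y:\ t\in I\setminus\{0\},\ Y\in V_k\}\subset\g.
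\]
The symbol $O(\cdot)$ refers to any fixed norm on $\g$.

\begin{proposition}\label{prop:key}
Let $m\geq1$ and $s\leq2m+1$. For every $Z\in\bigoplus_{k\geq m}(V_{k+1}\cap S_k)$ and all $a<b$,
\[
d(\sigma(a),\exp(Z)\sigma(b))\geq b-a.
\]
\end{proposition}

\begin{proof}
Write each homogeneous component of $Z$ as in the definition of $S_k$. This gives times $t_i\neq0$, degrees $k_i\geq m$ and vectors $Y_i\in V_{k_i}$ such that
\[
\delta_hZ=\sum_{i=1}^n h^{k_i+1}\Ad_{\gamma(t_i)}Y_i\qquad\text{for all }h>0.
\]
Let $g_i$ be the exponential of the $i$-th term, acting on $G$ by left translation. Since $g_i\gamma(t_i)=\gamma(t_i)\exp(h^{k_i+1}Y_i)$, we have
\[
d(\gamma(t_i),g_i\gamma(t_i))=h^{1+1/k_i}\,d(1_G,\exp Y_i)=o(h).
\]
For small $h$ no $t_i$ lies in $(ha,hb)$. Apply Lemma~\ref{lemma:triangle} to this interval and dilate by $1/h$. We obtain a product $g(h)$ of the $g_i$ such that
\begin{equation}\label{eq:rescaled}
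d\big(\gamma_h(a),\delta_{1/h}(g(h))\,\gamma_h(b)\big)\geq b-a-o(1).
\end{equation}
The vectors $\log g_i$ are $O(h^{m+1})$ and their sum is $\delta_hZ$. In exponential coordinates the group law is addition up to a quadratic error. So, whatever the order of the factors,
\[
\log g(h)=\delta_hZ+O(h^{2m+2}).
\]
The linear map $\delta_{1/h}$ has norm $O(h^{-s})$, and $s\leq2m+1$. Hence $\delta_{1/h}(g(h))\to\exp(Z)$, and the claim is the limit of \eqref{eq:rescaled} along $h=h_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $Y\in V_k$ and $t\in\R$. The subspace $S_k$ is closed, so it contains $Y=\lim_{\tau\to0}\Ad_{\gamma(\tau)}Y$. Moreover
\[
\log\gamma(h_jt)=\delta_{h_j}\log\gamma_{h_j}(t)=h_j\,\pi(\sigma(t))+o(h_j).
\]
Using $\Ad_{\exp X}=e^{\ad X}$ and closedness again, we find
\[
[\pi(\sigma(t)),Y]=\lim_{j\to\infty}\frac{\Ad_{\gamma(h_jt)}Y-Y}{h_j}\in S_k.
\]
Thus $W_{k+1}\subset[W,V_k]\subset V_{k+1}\cap S_k$ for every $k$, and Proposition~\ref{prop:key} applies whenever $\exp(Z)\in N$.

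The curve $\sigma$ satisfies $\sigma(0)=1_G$, and its control takes values in the unit ball of $W$. So $\sigma$ lies in $H$, and its projection to $H/N$ is $1$-Lipschitz. By Proposition~\ref{prop:key} and \eqref{eq:quotient}, we also have $d_{H/N}(N\sigma(a),N\sigma(b))\geq b-a$ for all $a<b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iteration}]
We use induction on $\ell$, for all groups at once. If $\ell=0$, then $s=1$ and $\pi$ is an isometry. If $\ell\geq1$, choose $\sigma\in\Tang(\gamma,\bar t)$ with $\eta\in\Tang^{\ell-1}(\sigma,0)$, and apply Theorem~\ref{thm:halving} with $m=2^\ell-1$. The subgroup $H$ is closed and dilation invariant, so it contains $\eta$. The map $H\to H/N$ is continuous, commutes with dilations and preserves horizontal projections. Hence it sends $\eta$ to an $\ell-1$ times iterated tangent of a geodesic in a group of step less than $2^\ell$. By induction, $\pi\circ\eta$ is a geodesic.

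If the norm is strictly convex, then $\pi\circ\eta$ is affine. So $\eta$ has constant control and is a line.
\end{proof}

\begin{remark}[The last layer]\label{rmk:last}
Let $s\geq2$. For $p\in G$ and $Y\in V_{s-1}$ the expansion of $\Ad$ is exact:
\begin{equation}\label{eq:Ad}
\Ad_pY=Y+[\pi(p),Y].
\end{equation}
If $\pi(\gamma(I))$ spans $V_1$, it follows that $V_s\subset S_{s-1}$. Proposition~\ref{prop:key} with $m=s-1$ then shows that $\sigma$ projects to a geodesic of $G/\exp(V_s)$.

This is the blowup theorem \cite[Theorem~1.3]{HL23}. It is stated there without the spanning hypothesis, but its proof begins by replacing $G$ with the smallest Carnot subgroup containing $\gamma$, for which the hypothesis holds; compare the formulation in \cite[Theorem~10.5.6]{LD}. That proof, like ours, therefore concerns the intrinsic distance of this subgroup, which may exceed the ambient one. When the subgroup is proper, we make no claim about the ambient quotient. The distinction does not affect Theorem~\ref{thm:main} or Corollary~\ref{cor:iteration}.
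\end{remark}

\subsection{Manifolds}\label{sec:manifolds}

The passage to manifolds is the usual one, as in \cite{MPVa,HL23}. Let $\gamma$ be a geodesic in a sub-Riemannian manifold $M$ of step $s$, and let $X_1,\dots,X_r$ be an orthonormal horizontal frame near $\gamma(\bar t)$. Take privileged coordinates centered at this point, with dilations $\delta_h$. As $h\to0$, the fields $h(\delta_{1/h})_*X_i$ converge to fields $\hat X_i$ on $\R^{\dim M}$, which define the \emph{nilpotent approximation} $\hat M$.

The \emph{tangents} of $\gamma$ at $\bar t$ are the curves in $\hat M$ obtained as locally uniform limits of $t\mapsto\delta_{1/h}\gamma(\bar t+ht)$ along sequences $h_j\to0^+$. They are iterated by the same formula, at time $0$. A \emph{line} of $\hat M$ is an integral curve of a linear combination of the $\hat X_i$ with constant coefficients. We use two standard properties of this construction.
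\begin{enumerate}
\item[(a)] Every tangent of a geodesic of $M$ is a geodesic of $\hat M$; see \cite[Theorem~3.6]{MPVb}.
\item[(b)] There are a sub-Riemannian Carnot group $F$ of step at most $s$ and a smooth map $P:F\to\hat M$ with $P(1_F)=0$ that commutes with dilations and sends a left-invariant orthonormal horizontal frame to $\hat X_1,\dots,\hat X_r$; see \cite{Bel}, \cite[Theorem~2.7]{Jean} or \cite[Section~4]{MPVb}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a tangent of $\gamma$. By (a) it is a geodesic, so it has a control of norm $1$. Let $\tilde\sigma$ be the curve in $F$ with this control and with $\tilde\sigma(0)=1_F$. By (b) we have $P\circ\tilde\sigma=\sigma$. Since $P$ and $\tilde\sigma$ are $1$-Lipschitz, $\tilde\sigma$ is a geodesic.

The map $P$ commutes with dilations. So, by the Arzel\`a--Ascoli theorem, each tangent of $\sigma$ at $0$ is the image under $P$ of a tangent of $\tilde\sigma$ at $0$, and likewise for iterated tangents. As $2^\ell>s$, Corollary~\ref{cor:iteration} shows that the $\ell-1$ times iterated tangents of $\tilde\sigma$ are lines. By (b), so are their images.
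\end{proof}

\section{The last layer and blowdowns of rough geodesics}\label{sec:down}

A map $\gamma:I\to G$ is a \emph{$(1,C)$-quasi-geodesic}, or \emph{rough geodesic}, if $d(\gamma(a),\gamma(b))$ differs from $\abs{a-b}$ by at most $C$ for all $a,b\in I$. For such maps the proof of Lemma~\ref{lemma:triangle} loses $C$ in the base case and $C$ in each inductive step. The lemma therefore holds with $(n+1)C$ subtracted from the right-hand side.

In this section $s\geq2$ and $r:=\dim V_1$. We write $\pi_{s-1}:G\to G/\exp(V_s)$ for the quotient map. The next lemma takes the place of the modified triangle inequality of \cite[Section~2]{HL23}.

\begin{lemma}\label{lemma:last}
Let $\gamma:I\to G$ be a $(1,C)$-quasi-geodesic and let $a<b$ be in $I$. For $i=1,\dots,r$, let $t_i\in I\setminus(a,b)$ and $Y_i\in V_{s-1}$. Set $x_i:=\pi(\gamma(t_i))-\pi(\gamma(b))$ and $Z:=\sum_i[x_i,Y_i]$. Then
\[
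d(\gamma(a),\exp(Z)\gamma(b))\geq b-a-(r+1)C-2\sum_{i=1}^rd(1_G,\exp Y_i).
\]
\end{lemma}

\begin{proof}
Since $\exp(Z)$ is central, we may translate so that $\gamma(b)=1_G$. Apply Lemma~\ref{lemma:triangle} to $g_i:=\exp(\Ad_{\gamma(t_i)}Y_i)$, for which $c_i=d(1_G,\exp Y_i)$. By \eqref{eq:Ad} we have $g_i=\exp([x_i,Y_i])\exp(Y_i)$. Thus $g=\exp(Z)y$, where $y$ is a product of the $\exp(Y_i)$. The claim follows from $d(g,\exp Z)=d(y,1_G)\leq\sum_ic_i$.
\end{proof}

We first recover the rate of \cite[Section~3]{HL23} in the setting of Remark~\ref{rmk:last}. Being uniform in $a$ and $b$, it also applies to blowups with moving base points.

\begin{proposition}\label{prop:rate}
Let $\gamma:I\to G$ be a geodesic such that $\gamma(0)=1_G$ and $\pi(\gamma(I))$ spans $V_1$. There is $K>0$ such that, for all $a<b$ close enough to $0$,
\[
d(\pi_{s-1}\gamma(a),\pi_{s-1}\gamma(b))\geq b-a-K(b-a)^{\frac{s}{s-1}}.
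\]
\end{proposition}

\begin{proof}
By \eqref{eq:quotient} it suffices to bound $d(\gamma(a),\exp(Z)\gamma(b))$ from below for each $Z\in V_s$. If $d(1_G,\exp Z)\geq2(b-a)$, the triangle inequality gives the bound $b-a$. Otherwise $Z=O((b-a)^s)$ by homogeneity.

Fix $t_1,\dots,t_r\neq0$ such that the $\pi(\gamma(t_i))$ form a basis of $V_1$. The linear map $(Y_i)\mapsto\sum_i[x_i,Y_i]$ is onto $V_s$ for $b=0$, so it has uniformly bounded right inverses for $b$ near $0$. Thus $Z=\sum_i[x_i,Y_i]$ with $Y_i=O((b-a)^s)$, and $d(1_G,\exp Y_i)=O((b-a)^{s/(s-1)})$ by homogeneity. Now apply Lemma~\ref{lemma:last} with $C=0$.
\end{proof}

The results on blowdowns in \cite[Section~4]{HL23} rest on the following dichotomy, proved there with $r+2$ in place of $r+1$. The choice of a basis of maximal volume is borrowed from that paper.

\begin{theorem}\label{thm:down}
Let $\gamma:\R\to G$ be a $(1,C)$-quasi-geodesic. Then $\pi\circ\gamma$ stays at bounded distance from a hyperplane of $V_1$, or it is a $(1,(r+1)^{s-1}C)$-quasi-geodesic.
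\end{theorem}

\begin{proof}
Suppose that the first alternative fails. By induction on the step, it suffices to show that $\pi_{s-1}\circ\gamma$ is a $(1,(r+1)C)$-quasi-geodesic. The upper bound holds because $\pi_{s-1}$ is $1$-Lipschitz. For the lower bound, fix $a<b$ and $Z\in V_s$, and write $Z=\sum_l[X_l,U_l]$ with $X_1,\dots,X_r$ a basis of $V_1$ and $U_l\in V_{s-1}$.

As $\gamma([a,b])$ is bounded, every nonzero linear form is unbounded on
\[
D:=\{\pi(\gamma(t))-\pi(\gamma(b)):\ t\notin(a,b)\}.
\]
So the convex hull of $D\cup(-D)$ lies in no half-space and equals $V_1$. Given $\epsilon>0$, take a finite set $E\subset D$ such that the convex hull of $E\cup(-E)$ contains every $X_l/\epsilon$. Choose $x_1,\dots,x_r\in E$ maximizing $\abs{\det(x_1,\dots,x_r)}$. By Cramer's rule, the points of $E$ have coordinates in $[-1,1]$ with respect to this basis, so the $X_l$ have coordinates in $[-\epsilon,\epsilon]$. Hence $Z=\sum_i[x_i,Y_i]$ with $Y_i=O(\epsilon)$. Letting $\epsilon\to0$ in Lemma~\ref{lemma:last} gives
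\[
d(\gamma(a),\exp(Z)\gamma(b))\geq b-a-(r+1)C,
\]
and \eqref{eq:quotient} concludes the proof.
\end{proof}

\end{document}
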